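\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\Hyp{\mathcal{H}^n}
\def\g{\mathfrak{g}}
\def\w{\wedge}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quaternionic hyperbolic orbifolds are isolated]{Quaternionic hyperbolic orbifolds are isolated among quaternion-K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quaternion-K\"ahler geometry, Rigidity, Cusps, Hartogs phenomenon}
\subjclass[2020]{53C26, 53C24, 22E40}

\begin{abstract}
We prove that a quaternionic hyperbolic orbifold of finite volume and dimension at least $8$ is not a pointed Gromov--Hausdorff limit of other complete quaternion-K\"ahler orbifolds. Thus Dehn filling and desingularisation cannot produce quaternion-K\"ahler metrics near it. The reason is a rigidity theorem without boundary conditions: the regular part contains a compact domain on which every nearby quaternion-K\"ahler metric is locally symmetric. For a cusped manifold any truncation along horospheres is such a domain.
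\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complete quaternion-K\"ahler (QK) manifolds of negative scalar curvature are plentiful \cite{LeBrun}, but the known ones of finite volume are all locally symmetric. Non-symmetric \emph{ends} of finite volume do exist. Over a hyperK\"ahler manifold $Y$ with integral K\"ahler classes, Fowdar \cite{Fowdar} found the QK metric
\begin{equation}\label{fowdar}
ds^2+4e^{4s}(\alpha^2+\xi^2+\eta^2)+e^{2s}g_Y,
\end{equation}
where $\alpha,\xi,\eta$ are connection forms on a $\mathbb{T}^3$ bundle. If $Y$ is compact the end $s\to-\infty$ has finite volume, cf.\ \cite{Cortes}, and if $Y$ is also flat it is a cusp of a quotient of the quaternionic hyperbolic space $\Hyp$. Other ends of finite volume were constructed by Cort\'es--R\"oser--Thung \cite{CRT}. In Einstein geometry the standard way to pass from explicit models to global examples is to glue them into a locally symmetric space, at its cusps or singularities, and then to perturb \cite{Anderson06,Bamler}. We show here that for QK metrics near a finite-volume quotient of $\Hyp$, $n\geq2$, this cannot succeed, whatever is glued in.\\

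\noindent\textbf{Outline of paper.}
Let $n\geq 2$, let $\Gamma$ be a lattice in $G=PSp(n,1)$, possibly with torsion, and let $(M,g_0)$ be the orbifold $\Gamma\backslash\Hyp$. Its sectional curvature lies in $[-4,-1]$ and its scalar curvature is $-16n(n+2)$. Our main result is the following.

\begin{Th}\label{isolated}
Let $X_i$ be complete connected QK orbifolds of dimension $4n$ and scalar curvature $-16n(n+2)$ which converge to $M$ in the pointed Gromov--Hausdorff sense. Then $X_i$ is isometric to $M$ for all large $i$.
\end{Th}

Nothing is assumed about the topology, volume, curvature or singularities of $X_i$. The analogous statement is false for $\Hyp$ itself, for Einstein metrics near real hyperbolic manifolds, and for K\"ahler--Einstein metrics near complex hyperbolic manifolds, see Section \ref{examples}. We deduce it from a result in which completeness plays no role. Write $M^\circ$ for the regular part of $M$.

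\begin{Th}\label{local}
There are a compact connected domain $K\subset M^\circ$ and a $C^\infty$ neighbourhood of $g_0|_K$ in which every QK metric is locally homothetic to $\Hyp$.
\end{Th}

When $M$ is smooth the domain can be prescribed.

\begin{Th}\label{core}
Suppose that $M$ is a manifold. Then Theorem \ref{local} holds for every $K$ obtained by cutting off the cusps along disjoint embedded horospherical cross-sections.
\end{Th}

The closest earlier result is the rigidity of closed QK manifolds of negative scalar curvature, due to Horan \cite{Horan}, see also \cite{Hattori}. Kr\"oncke--Semmelmann \cite{KS} showed that QK metrics of negative scalar curvature are stable as Einstein metrics. These theorems rest on integration by parts, so they give no information on a deformation which is uncontrolled at a boundary or at infinity. Indeed, by LeBrun's work \cite{LeBrun} a ball in $\Hyp$ has an infinite-dimensional space of QK deformations. Theorem \ref{core} says that a truncated cusped manifold has none, although no condition is imposed on its boundary either.

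We do not settle whether non-symmetric QK manifolds of finite volume exist. Our neighbourhoods depend on $\Gamma$, and we do not treat dimension $4$ or the symmetric spaces of higher rank.

In Section \ref{maxsection} we show that the Weyl curvature of a QK metric satisfies a differential inequality along each quaternionic line separately. When $n\geq2$ every real hyperplane contains such a line, and this yields a maximum principle which needs data on one side of a region only. We then construct an exhaustion of $M^\circ$ to which it applies. The model for this step is the use of pseudoconcavity by Andreotti--Grauert \cite{AG} for automorphic forms, with quaternionic plurisubharmonicity \cite{Alesker} in place of the complex notion.

In Section \ref{linearsection} we study the linearised curvature on the flat cone over $\Hyp$. We remove its singularities, bound it in the cusps, and prove that it vanishes if its class in $H^2(\Gamma,\mathfrak{sp}(n,1))$ does. The slicing arguments used there are variants of the Hartogs phenomenon for regular functions of several quaternionic variables \cite{Pertici,Wang}. Singularities along quaternionic hyperplanes are not locally removable, and are excluded by Borel density.

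Theorems \ref{isolated}, \ref{local} and \ref{core} are proved in Section \ref{proofs}, and Section \ref{examples} contains examples.

\section{Preliminaries}\label{preliminaries}

This section sets up notation and recalls standard material, for which we refer to \cite{Salamon,Raghunathan,GR}. The letter $C$ denotes a constant which may change from line to line.

\subsection{Quaternion-K\"ahler curvature}\label{qkcurvature}
A Riemannian $4n$-manifold is QK if its holonomy lies in $Sp(n)Sp(1)$. It is then Einstein, hence real analytic, and unless stated otherwise we take its scalar curvature to be $-16n(n+2)$. Locally $T\otimes\C=E\otimes H$, where $E$ and $H$ have ranks $2n$ and $2$. Given a frame $h_0,h_1$ of $H$ and $u\in E$, we write $\nabla_{au}$ for the derivative along $u\otimes h_a$. For a quaternionic line $\ell\subset T_x$ we write $\Delta_\ell$ for the trace of $\nabla^2$ over $\ell$.

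The bundle $\mathfrak{sp}(n)\subset\Lambda^2$ has complexification $S^2E^*$, and
\begin{equation}\label{algebra}
\ker\big(T^*_\C\otimes S^2E^*\to\Lambda^3_\C\big)=S^3E^*\otimes H^*.
\end{equation}
If $\Omega$ is the parallel $4$-form then, cf.\ \cite{MS},
\begin{equation}\label{instanton}
\gamma\w\gamma\w\Omega^{n-1}=-c_n|\gamma|^2\vol\qquad\text{for }\gamma\in\mathfrak{sp}(n),\text{ with }c_n>0.
\end{equation}
The curvature tensor is $R=R_0+W$. Here $R_0$ is parallel and is algebraically the curvature of $\Hyp$, while $W$ is a real section of $S^4E^*\subset S^2(\mathfrak{sp}(n))_\C$. We call a real section $w$ of $S^4E^*$ a \emph{Weyl field} if it satisfies the second Bianchi identity. By (\ref{algebra}) this means that
\begin{equation}\label{bianchi}
\nabla_{aA}w_{BCDE}\ \text{ is symmetric in }A,B,C,D,E.
\end{equation}
In particular $W$ is a Weyl field.

Let $\g=\mathfrak{sp}(n,1)=\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)\oplus\R^{4n}$. The sum of the Levi-Civita connection and the solder form is a connection $\mathcal A$ on the $G$-bundle associated to the $Sp(n)Sp(1)$-structure, and its curvature is $W$. On $\Hyp$ it is the trivial connection. There the two Bianchi identities say that a Weyl field is a closed $\g$-valued $2$-form.

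The curvature operator of $R_0$ has eigenvalue $-4n$ on $\mathfrak{sp}(1)$, and its other eigenvalues are $-4$ and $0$. Since $W$ annihilates $\mathfrak{sp}(1)$, it follows that whenever QK metrics converge smoothly to $g_0$, so do their $Sp(n)Sp(1)$-structures.

\subsection{Quaternionic hyperbolic space}
Let $\HH^{n,1}$ be the right $\HH$-module of vectors $X=(x_0,x',x_\infty)\in\HH\times\HH^{n-1}\times\HH$, with
\[\la X,Y\ra=\bar x'\cdot y'-\bar x_0y_\infty-\bar x_\infty y_0.\]
Then $\Hyp$ is the space of negative lines $[X]$. If $\la X,X\ra=-1$, the tangent space at $[X]$ is identified with $X^\perp$. For a unit vector $U\in X^\perp$ the set $\{[X+Uq]:|q|<1\}$ is totally geodesic with metric $(1-|q|^2)^{-2}|dq|^2$. So for $\ell=U\HH$ and any function $f$,
\begin{equation}\label{lineformula}
\Delta_\ell f=\Delta_q f([X+Uq])\big|_{q=0},
\end{equation}
where $\Delta_q$ is the Laplacian of $\HH=\R^4$.

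A proper subspace $V$ of signature $(k,1)$ defines a \emph{quaternionic subspace} $S\subset\Hyp$. Let $y$ be the component of $X$ in $V^\perp$, and let $p\ne0$ be a null vector. We set
\[t_S:=\frac{-\la X,X\ra}{|y|^2}=\frac{1}{\sinh^2 d(\cdot,S)},\qquad t_p:=\frac{-\la X,X\ra}{|\la p,X\ra|^2}.\]
The function $\frac12\log t_p$ is a Busemann function increasing towards $[p]$, so $|\nabla t_p|=2t_p$. On $\R^4$ the function $(|q-q_0|^2+c^2)^{-1}$ is superharmonic, and it is harmonic away from $q_0$ if $c=0$. Hence (\ref{lineformula}) gives, for every $\ell$,
\begin{equation}\label{barriers}
\Delta_\ell t_S\leq-8t_S,\qquad \Delta_\ell t_p=-8t_p,\qquad \Delta_\ell (t_p^2)\leq-8t_p^2.
\end{equation}
When $p=(0,0,1)$ we use the \emph{Siegel chart} $X=(1,x',z)$, in which $t_p=2\re z-|x'|^2$. If $p\in V$ then $S=\{x'\in A_S\}$ for an affine subspace $A_S\subset\HH^{n-1}$, and
\begin{equation}\label{siegel}
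t_S=t_p\cdot d(x',A_S)^{-2}.
\end{equation}

\subsection{Lattices}\label{lattices}
There is a $\Gamma$-invariant family of disjoint closed horoballs $B_p=\{t_p\geq1\}$, falling into finitely many orbits, such that $\Gamma$ is cocompact on the complement of their interiors. The stabiliser $\Gamma_p$ preserves $t_p$ and is cocompact on $\partial B_p$. The group $\Gamma$ is finitely presented, and by Borel density and \cite{Weil,GR} we have
\begin{equation}\label{weil}
H^0(\Gamma,\g)=H^1(\Gamma,\g)=0.
\end{equation}

The fixed sets of the non-trivial elements of $\Gamma$ form a locally finite family of totally geodesic subspaces, whose union we denote by $\Sigma$. Suppose that a lift $\gamma\in Sp(n,1)$ satisfies $\gamma X=X\lambda$ with $X$ negative. If $\lambda=\pm1$ the fixed set is a quaternionic subspace; we write $\mathcal Q$ for the family of these. Otherwise its tangent space is $T=\{U\in X^\perp:\gamma U=U\lambda\}$. This is orthogonal to $Tj$ for a unit imaginary quaternion $j\perp\lambda$, and we call the fixed set \emph{totally complex}. In both cases the codimension is at least $4$, so $\pi_1(M^\circ)=\Gamma$.

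If a fixed set $S$ meets $B_p$ then the corresponding element preserves $B_p$, so $[p]\in\partial S$. Thus $S\cap B_p$ is a union of rays ending at $[p]$. As the family is locally finite, it follows that the stabiliser $\Gamma_S$ acts on $S$ with finite covolume.

\section{A one-sided maximum principle}\label{maxsection}

\subsection{The Bianchi identity along a line}
For $u,u'\in E$ put
\[\Delta_{uu'}:=\nabla_{0u}\nabla_{1u'}-\nabla_{0u'}\nabla_{1u}.\]
If $\ell\otimes\C=\mathrm{span}(u,u')\otimes H$, then $\Delta_\ell$ is a constant multiple of $\Delta_{uu'}$ up to commutators of derivatives. Below $R*w$ denotes an expression bilinear in $R$ and $w$ with universally bounded coefficients.

\begin{Prop}\label{lineprop}
A Weyl field on a QK manifold satisfies $\Delta_\ell w=R*w$ for every quaternionic line $\ell$. In particular $\nabla^*\nabla w=R*w$ and
\begin{equation}\label{lineineq}
\Delta_\ell|w|^2\geq-C(n)|R||w|^2.
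\end{equation}
\end{Prop}
\begin{proof}
By (\ref{bianchi}) we have
\[\nabla_{0u}\nabla_{1u'}w_{BCDE}=\nabla_{0u}\nabla_{1B}w_{u'CDE}=\nabla_{1B}\nabla_{0u}w_{u'CDE}+R*w.\]
Again by (\ref{bianchi}), the first term on the right is symmetric in $u,u'$. Hence $\Delta_{uu'}w=R*w$. Summing over $n$ orthogonal lines gives the second assertion, and (\ref{lineineq}) follows from $\Delta_\ell|w|^2\geq2\la\Delta_\ell w,w\ra$.
\end{proof}

\begin{Prop}\label{maxprinciple}
Let $w$ be a Weyl field and $F$ a smooth function on a QK manifold of dimension $4n\geq8$. Suppose that $N=\{c_0\leq F\leq c_1\}$ is compact, and that $|R|\leq\Lambda$ and $\Delta_\ell F\leq-\frac12$ on $N$ for all $\ell$. Then there is $A=A(n,\Lambda)$ such that
\[|w|\leq e^{A(F-c_0)}\max_{F=c_0}|w|\qquad\text{on }N.\]
\end{Prop}
\begin{proof}
Fix $A>C(n)\Lambda$ and $\ep>0$, and let $\psi(F)=2A(F-c_0)+\ep/(c_1-F)$. The function $|w|^2e^{-\psi(F)}$ tends to zero as $F\to c_1$. Suppose that it has a positive maximum at a point where $F>c_0$. Since $n\geq2$, there is a line $\ell$ at that point orthogonal to the quaternionic span of $\nabla F$. As $dF$ vanishes on $\ell$, we obtain
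\[\Delta_\ell|w|^2\leq|w|^2\psi'(F)\Delta_\ell F\leq-A|w|^2,\]
which contradicts (\ref{lineineq}). So the maximum occurs at $F=c_0$. Now let $\ep\to0$.
\end{proof}

Note that nothing is required of $w$ on $\{F=c_1\}$.

\subsection{An exhaustion of the regular part}
\begin{Prop}\label{exhaustion}
There is a smooth proper function $F:M^\circ\to[0,\infty)$ such that $\Delta_\ell F\leq-1$ for all $\ell$ outside a compact set. Near a point of $\Sigma$ lying on no member of $\mathcal Q$, its lift satisfies $F\leq C\log\log(1/d(\cdot,\Sigma))$.
\end{Prop}
\begin{proof}
We build $F$ from three $\Gamma$-invariant functions on $\Hyp\setminus\Sigma$.

\emph{Cusps.} Let $\tau\geq1$ be a smooth invariant function which equals $t_p$ on each set $\{t_p\geq2\}$ and equals $1$ outside the horoballs. Then $|\nabla\tau|+|\nabla^2\tau|\leq C\tau$.

\emph{Quaternionic fixed sets.} Choose a smooth $\chi:\R\to[0,1]$ vanishing on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$, and put
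\[F_1:=\sum_{S\in\mathcal Q}\chi(t_S/\tau)\,t_S.\]
We claim that the number of non-zero terms is uniformly bounded. A non-zero term has $t_S>\tau$, hence $d(\cdot,S)<1$. On a set which is compact modulo $\Gamma$ the claim therefore follows from local finiteness. At a point with $t_p\geq e^2$ such an $S$ meets $B_p$, so $[p]\in\partial S$ and (\ref{siegel}) gives $d(x',A_S)<1$. The number of $S$ with this property depends only on $x'$, so it is bounded by its supremum on the horosphere $\{t_p=e^2\}$. This proves the claim.

Where $t_S\geq1$ we have $|\nabla t_S|\leq Ct_S^{3/2}$ and $|\nabla^2t_S|\leq Ct_S^2$. So on $\{\tau\leq t_S\leq2\tau\}$ the Hessian of the term indexed by $S$ is $O(\tau^2)$. On $\{t_S\geq2\tau\}$ we can use (\ref{barriers}). It follows that $\Delta_\ell F_1\leq C_1\tau^2$ everywhere. Moreover $F_1\to\infty$ and $\Delta_\ell F_1\to-\infty$, uniformly in $\ell$, at each point of $\bigcup\mathcal Q$.

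\emph{Totally complex fixed sets.} Let $S$ be one of these, and let $r=d(\cdot,S)$. For small $r$,
\[\nabla^2r=r^{-1}(\Pi-dr^2)+O(1),\]
where $\Pi$ is the projection onto the normal space of $S$, transported along normal geodesics. The projections onto $T$ and $Tj$ have the same trace over a quaternionic line, and these traces add up to at most $4$. Hence $\tr_\ell\Pi\geq2$. On $\{0<r<e^{-e}\}$ set
\[L=\log(1/r),\qquad f=\log L,\qquad \sigma=|\nabla f|=(rL)^{-1}.\]
With $m=|dr|_\ell|^2\in[0,1]$ we find
\[\Delta_\ell f\leq\sigma^2\big((L-1)m-L(2-m)\big)+C\sigma\leq-\sigma^2+C\sigma.\]
Let $\kappa\geq0$ be smooth with compact support in $\{r<e^{-e}\}$. Since $f\leq C\sigma$,
\[\Delta_\ell(\kappa^4f)\leq-\kappa^4\sigma^2+C\kappa^2\sigma.\]
This is bounded above, and tends to $-\infty$ at the points of $S\cap\{\kappa>0\}$.

Now choose countably many such pairs $(S_k,\kappa_k)$ so that the $\Gamma$-translates of the supports are locally finite, and the translates of the sets $S_k\cap\{\kappa_k>0\}$ cover all totally complex fixed sets. For sufficiently small $\ep_k>0$ the function
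\[F_2:=\sum_k\ep_k\sum_{\gamma\in\Gamma}(\kappa_k^4f_k)\circ\gamma\]
satisfies $\Delta_\ell F_2\leq1$. At each point of a totally complex fixed set we have $F_2\to\infty$ and $\Delta_\ell F_2\to-\infty$.

Finally let $F:=F_1+F_2+(C_1+1)\tau^2$. It is proper on $M^\circ$ and has the stated growth. On $\{t_p\geq2\}$ we have $\Delta_\ell F\leq-1$ by (\ref{barriers}). The rest of $M$ is relatively compact, and there $\Delta_\ell F\to-\infty$ at the singular set.
\end{proof}

\section{Weyl fields on quaternionic hyperbolic space}\label{linearsection}

\subsection{Passing to the cone}
We work on the cone of negative vectors in $\HH^{n,1}$, which up to sign is the Swann bundle of $\Hyp$ \cite{Swann}. In this section $E$ denotes $\HH^{n,1}$ regarded as a complex vector space. Thus $\HH^{n,1}\otimes_\R\C=E\otimes\C^2$ and $\g_\C=S^2E^*$.

Let $w$ be a Weyl field on an open subset of $\Hyp$. Its pullback to the cone is a closed $\g$-valued $2$-form. As a section of $S^2E^*\otimes S^2E^*$ it is the function
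\begin{equation}\label{Phi}
\Phi(X)=\frac{w_{[X]}}{|\la X,X\ra|}\in S^4E^*,
\end{equation}
where the quartic $w_{[X]}$ on $X^\perp$ is extended so that it vanishes when any argument lies in $X\HH$. In particular $\Phi(X\lambda)=|\lambda|^{-2}\Phi(X)$. By (\ref{algebra}), closedness means that
\begin{equation}\label{flatbianchi}
\partial_{aA}\Phi_{BCDE}\ \text{ is symmetric in }A,B,C,D,E.
\end{equation}
The derivatives now commute, so the proof of Proposition \ref{lineprop} gives
\begin{equation}\label{pluriharmonic}
(\partial_{0u}\partial_{1u'}-\partial_{0u'}\partial_{1u})\Phi=0\qquad\text{for all }u,u'\in E.
\end{equation}
Hence $\Phi$ is harmonic on every affine quaternionic line $q\mapsto X+Uq$. It is therefore harmonic and real analytic. The conditions defining a Weyl field persist under analytic continuation, so to extend $w$ it is enough to extend $\Phi$ analytically.

\subsection{Removal of singularities}
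\begin{Prop}\label{removal}
Let $w$ be a $\Gamma$-invariant Weyl field on $\Hyp\setminus\Sigma$ with $|w|\leq e^{AF}$, where $F$ is as in Proposition \ref{exhaustion}. Then $w$ extends to a $\Gamma$-invariant Weyl field on $\Hyp$.
\end{Prop}
\begin{proof}
\emph{Step 1: totally complex fixed sets.} Near a point of $\Sigma\setminus\bigcup\mathcal Q$ the hypothesis bounds $|\Phi|$ by a power of $\log(1/d)$, hence by $C/d$, where $d$ is the distance to the preimage of $\Sigma$. Locally this preimage is a finite union of submanifolds of codimension at least $4$. A cutoff at distance $\delta$ therefore contributes $O(\delta)$ to the weak form of Laplace's equation. So $\Phi$ extends harmonically, and $w$ is defined outside $\bigcup\mathcal Q$.

\emph{Step 2: hyperplanes.} Let $S\in\mathcal Q$ come from a subspace $V$ of signature $(n-1,1)$. Write $V^\perp=e\HH$ with $e$ a unit vector, and $X=v+ey$. Let $S^\circ$ be the complement in $S$ of the other members of $\mathcal Q$; it is connected. For $[v]\in S^\circ$ the function $\Phi$ is defined for small $y\neq0$.

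Let $\varphi$ be the part of $\Phi$ with all four arguments in $V^\perp$. It is harmonic in $y$, so
\[\varphi=\varphi_++\sum_{k\geq0}\varphi_k,\]
where $\varphi_+$ is regular at $y=0$ and $\varphi_k$ is harmonic and homogeneous of degree $-2-k$ in $y$. The function $\varphi_k$ is analytic and homogeneous of degree $k$ in $v$. If each of $u,u'$ lies in $V$ or $V^\perp$, the operator (\ref{pluriharmonic}) is homogeneous in $y$. Hence each $\varphi_k$ satisfies (\ref{pluriharmonic}).

We claim that $\varphi_k$ is polynomial in $v$. We can write $\varphi_k=P(v;\partial_y)|y|^{-2}$, where $P$ is homogeneous of degree $k$ in the four operators $\partial_{bB}$, with $B$ running over a complex basis of $V^\perp$. Here $P$ is unique modulo the Laplacian, which is proportional to $\det(\partial_{bB})$. Substituting $\partial_{bB}=\pi_b\lambda_B$ thus identifies $\varphi_k$ with a polynomial $P(v;\pi,\lambda)$ of degree $k$ in each of $\pi,\lambda\in\C^2$. For $u\in V$ and $u'\in V^\perp$, equation (\ref{pluriharmonic}) becomes
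\[D_{\pi,u}P(v;\pi,\lambda)=0,\qquad D_{\pi,u}:=\pi_1\partial_{0u}-\pi_0\partial_{1u}.\]
Take pairwise independent $\pi^0,\dots,\pi^k$. By interpolation $P(v;\pi,\lambda)$ is a linear combination of the $P(v;\pi^j,\lambda)$ with coefficients independent of $v$. So it is annihilated by $D_{\pi^0,u_0}\cdots D_{\pi^k,u_k}$ for all $u_j\in V$. These products span the homogeneous constant coefficient operators of order $k+1$ on $V$, and the claim follows.

Consequently
\[Q(v):=\int_{|y|=1}|\varphi_k(v,y)|^2\,dy\]
is a homogeneous polynomial of degree $2k$ on $V$. The group $\Gamma_S$ lifts to $Sp(V)\times Sp(V^\perp)$, and the second factor acts isometrically both on $y$ and on the values of $\varphi_k$. Thus $Q$ is invariant under a lattice in $Sp(V)\cong Sp(n-1,1)$. By Borel density $Q=c|\la v,v\ra|^k$ on negative vectors, with $c\geq0$. Choose a unit vector $U\in V$ orthogonal to $v$. As $\varphi_k$ is harmonic along $v+Uq$, the function
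\[Q(v+Uq)=c\big(|\la v,v\ra|-|q|^2\big)^k\]
is subharmonic in $q$. For $k\geq1$ this forces $c=0$. For $k=0$ we have $\varphi_0=P_{BCDE}|y|^{-2}$, and (\ref{flatbianchi}) says that $\lambda_AP_{BCDE}$ is symmetric for every $\lambda\in\C^2$. So $\varphi_0=0$ as well, and $\varphi$ extends across $y=0$.

The other components are treated by induction on the number of arguments in $V$. For $u\in V$ and $B\in V^\perp$, (\ref{flatbianchi}) gives
\[\partial_{aB}\Phi(u,\cdot,\cdot,\cdot)=\partial_{au}\Phi(B,\cdot,\cdot,\cdot).\]
The right-hand side extends smoothly by the inductive hypothesis. So the component $\Phi(u,\cdot,\cdot,\cdot)$ has bounded gradient in $y$, and is bounded near $y=0$. Being harmonic in $y$, it is given by its Poisson integral over a small sphere, and extends analytically. Thus $w$ extends across $S^\circ$.

\emph{Step 3: higher codimension.} Near a vector $X_0$, the remaining singular set of $\Phi$ lies in finitely many subspaces $V_j\ni X_0$ of quaternionic codimension at least $2$. Choose $U\notin\bigcup V_j$ and a small $\rho>0$. For $X$ near $X_0$ the sphere $\{X+Uq:|q|=\rho\}$ misses every $V_j$, so the mean of $\Phi$ over it is an analytic function of $X$. This mean equals $\Phi(X)$ whenever $X$ lies outside the nowhere dense set $\bigcup(V_j+U\HH)$, and so it extends $\Phi$. Invariance under $\Gamma$ follows by continuity.
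\end{proof}

\subsection{Behaviour in a cusp}
We use the Siegel chart at $p$ and write $t=t_p$. The first result is needed only for Theorem \ref{core}.

\begin{Prop}\label{hartogs}
A Weyl field on $\{T_0<t<T_1\}$, where $0<T_0<T_1$, extends uniquely to $\{t>T_0\}$.
\end{Prop}
\begin{proof}
For fixed $z$ with $2\re z>T_0$, the function $\Phi(1,x',z)$ is harmonic in $x'\in\R^{4n-4}$ on
\[2\re z-T_1<|x'|^2<2\re z-T_0.\]
Green's formula splits it as $\Phi_++\Phi_-$. Here $\Phi_+$ is harmonic on $\{|x'|^2<2\re z-T_0\}$, while $\Phi_-$ is harmonic on $\{|x'|^2>2\re z-T_1\}$ and vanishes at infinity. Both are analytic in $(x',z)$, since locally they are integrals over fixed spheres. If $2\re z<T_1$ the region above is a ball, so $\Phi_-=0$. The domain of $\Phi_-$ in the variables $(x',z)$ is connected. Hence $\Phi_-$ vanishes identically and $\Phi_+$ is the required extension.
\end{proof}

Proposition \ref{maxprinciple} shows that an invariant Weyl field grows polynomially in $t$. We shall need an exponent smaller than $n+\frac12$, and we obtain one by changing the norm.

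\begin{Prop}\label{growth}
A $\Gamma_p$-invariant Weyl field on $B_p$ satisfies $|w|\leq Ct^2$.
\end{Prop}
\begin{proof}
For $X=(1,x',z)$ and $\zeta\in\HH^{n,1}$, write $\zeta=Xa+\theta$ with $a\in\HH$ and $\theta\in p^\perp$, and define
\[N(X,\zeta):=\la\theta,\theta\ra+\frac{|\la X,\theta\ra|^2}{2t},\qquad \mu(X):=\max_{\zeta\notin X\HH}\frac{|\Phi(X)(\zeta,\zeta,\zeta,\zeta)|}{N(X,\zeta)^2}.\]
The projection of $\zeta$ to $X^\perp$ has squared norm $\la\theta,\theta\ra+|\la X,\theta\ra|^2/t$, and $\la\cdot,\cdot\ra$ is non-negative on $p^\perp$. So by (\ref{Phi}), $|w|$ is comparable to $t\mu$. The function $\mu$ is continuous and $\Gamma_p$-invariant.

Let $\psi(t)=\log t+\ep/(T-t)$ on $[1,T)$, where $\ep>0$. Suppose that $\mu e^{-\psi(t)}$ has a positive maximum at a point $X$ with $t>1$, and let $\theta\in p^\perp$ realise $\mu(X)$. We are free to add a multiple of $X$ to $\theta$, and we choose
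\[m:=\la X,\theta\ra,\qquad a:=\frac{m}{2t},\qquad\zeta:=Xa+\theta.\]
Since $n\geq2$ there is a unit vector $U$ orthogonal to $X$ and $p$. Put $k=\la U,\theta\ra$, so that $|k|^2\leq\la\theta,\theta\ra$. The line $X_q=X+Uq$ stays in the Siegel chart, and on it
\[t(X_q)=t-|q|^2,\qquad\zeta=X_qa+\theta_q,\qquad\theta_q=\theta-Uqa.\]
We compute
\[\la\theta_q,\theta_q\ra=\la\theta,\theta\ra-2\re(\bar kqa)+|a|^2|q|^2,\qquad\la X_q,\theta_q\ra=m+\bar qk-|q|^2a.\]
By the choice of $a$ the terms of $N(X_q,\zeta)$ linear in $q$ cancel, and
\begin{align*}
N(X_q,\zeta)&=N(X,\zeta)+\Big(\frac{|k|^2}{2t}+\frac{|m|^2}{4t^2}\Big)|q|^2+O(|q|^3)\\
&\leq N(X,\zeta)\Big(1+\frac{|q|^2}{2t}\Big)+O(|q|^3).
\end{align*}
The function $h(q)=\Phi(X_q)(\zeta,\zeta,\zeta,\zeta)$ is harmonic, and maximality gives
\[|h(q)|\leq|h(0)|\Big(1+\big(t^{-1}-\psi'(t)\big)|q|^2+O(|q|^3)\Big).\]
As $\psi'(t)>t^{-1}$ and $h(0)\ne0$, this contradicts the mean value property. So the maximum of $\mu e^{-\psi}$ is attained on $\{t=1\}$. Letting $\ep\to0$ and $T\to\infty$ gives $\mu\leq Ct$.
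\end{proof}

\subsection{A vanishing theorem}
The $\Gamma$-invariant $\g$-valued forms on $\Hyp$ compute $H^*(\Gamma,\g)$, so an invariant Weyl field has a class in $H^2(\Gamma,\g)$.

\begin{Prop}\label{vanishing}
A $\Gamma$-invariant Weyl field on $\Hyp$ whose class in $H^2(\Gamma,\g)$ is zero vanishes identically.
\end{Prop}
\begin{proof}
Write $w=d\beta$ with $\beta$ invariant. On $B_p$ let $b=\frac12\log t_p$. After subtracting an exact invariant form we may assume that $\beta(\partial_b)=0$ for $b\geq1$, so that $\mathcal L_{\partial_b}\beta=w(\partial_b,\cdot)$ there.

At each point we measure elements of $\g$ using the Cartan involution. Under the flow of $\partial_b$ for time $s\geq0$, the norm of a covector on the horosphere grows by at most $e^{2s}$, and so does the norm of a fixed element of $\g$. Proposition \ref{growth} gives $|w|\leq Ce^{4b}$, and hence
\[|\beta|\leq Ce^{4b}+C\int_1^be^{4(b-s)}e^{4s}\,ds\leq Cb\,e^{4b}.\]
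Let $M_b$ be $M$ truncated at depth $b$, so that $\partial M_b$ has volume $Ce^{-(4n+2)b}$. The Killing form $\mathcal B$ is definite on $\mathfrak{sp}(n)$. By (\ref{instanton}) and Stokes' theorem,
\[\int_{M_b}|w|^2\vol=C\Big|\int_{\partial M_b}\mathcal B(\beta\w w)\w\Omega^{n-1}\Big|\leq Cb\,e^{(6-4n)b}.\]
This tends to zero as $b\to\infty$, because $n\geq2$. If $M$ is compact there is no boundary term.
\end{proof}

\section{Proofs of Theorems \ref{isolated}, \ref{local} and \ref{core}}\label{proofs}

Fix a compact connected domain $K_0\subset M^\circ$ with smooth boundary such that $\pi_1(K_0)\to\Gamma$ is an isomorphism. For instance, take a regular neighbourhood of an embedded presentation $2$-complex. A classifying space for $\Gamma$ is obtained from $K_0$ by attaching cells of dimension at least $3$. Together with (\ref{weil}) this gives
\begin{equation}\label{topology}
H^0(K_0,\g)=H^1(K_0,\g)=0,\qquad H^2(\Gamma,\g)\hookrightarrow H^2(K_0,\g).
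\end{equation}

Suppose that QK metrics $g_i$ converge smoothly to $g_0$ on $K_0$. By subsection \ref{qkcurvature} we can identify their $Sp(n)Sp(1)$-bundles with that of $g_0$ in such a way that the connections $\mathcal A_i$ converge smoothly to the flat connection $\mathcal A_0$. We denote the covariant exterior derivative of $\mathcal A_0$ by $D$, and fix $r>4n$. The next result is an application of the Coulomb gauge, as in \cite{Uhlenbeck}.

\begin{Prop}\label{gauge}
For large $i$ there are gauge transformations $u_i$, converging to the identity in $W^{2,r}$, such that $\beta_i:=u_i^*\mathcal A_i-\mathcal A_0$ satisfies
\[\|\beta_i\|_{W^{1,r}(K_0)}\leq C\sup_{K_0}|W_i|.\]
\end{Prop}
\begin{proof}
Since $H^0(K_0,\g)=0$, the Neumann problem for $D^*D$ on sections is uniquely solvable. The implicit function theorem then gives $u_i\to1$ such that $D^*\beta_i=0$ and the normal component of $\beta_i$ vanishes on $\partial K_0$. Moreover $\beta_i\to0$ in $W^{1,r}$, hence uniformly. With this boundary condition $D\oplus D^*$ satisfies an elliptic estimate on $1$-forms, and its kernel is $H^1(K_0,\g)=0$. Thus $\|\beta_i\|_{W^{1,r}}\leq C\|D\beta_i\|_{L^r}$. On the other hand
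\begin{equation}\label{curvatureequation}
D\beta_i+\tfrac12[\beta_i\w\beta_i]=\mathrm{Ad}(u_i^{-1})W_i,
\end{equation}
and for large $i$ the quadratic term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that the theorem is false, and exhaust $M^\circ$ by compact connected domains $K_i$. Then there are QK metrics $g_i$ on $K_i$, not locally homothetic to $\Hyp$, which converge smoothly to $g_0$ on compact sets. After rescaling by factors tending to $1$ they have scalar curvature $-16n(n+2)$.

Let $F$ be as in Proposition \ref{exhaustion}. Choose $c_0$ so that $K_0\subset\{F<c_0\}$ and $\Delta_\ell F\leq-1$ on $\{F\geq c_0\}$. Set
\[\ep_i:=\max_{F\leq c_0}|W_i|.\]
Then $\ep_i\to0$, and $\ep_i>0$ by analyticity. Fix $c_1>c_0$. For large $i$ the metric $g_i$ satisfies the hypotheses of Proposition \ref{maxprinciple} on $\{c_0\leq F\leq c_1\}$, with $\Lambda$ depending only on $n$. Hence
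\[|W_i|\leq\ep_ie^{AF}\qquad\text{on }\{F\leq c_1\},\]
where $A$ is independent of $c_1$. By the elliptic equation in Proposition \ref{lineprop}, a subsequence of $W_i/\ep_i$ converges smoothly on compact sets to a Weyl field $w$ on $(M^\circ,g_0)$, with
\begin{equation}\label{limit}
\max_{F\leq c_0}|w|=1,\qquad|w|\leq e^{AF}.
\end{equation}
By Proposition \ref{removal} its lift extends to a $\Gamma$-invariant Weyl field on $\Hyp$.

By Proposition \ref{gauge}, a subsequence of $\beta_i/\ep_i$ converges weakly in $W^{1,r}(K_0)$ to some $\beta$. Dividing (\ref{curvatureequation}) by $\ep_i$ and passing to the limit gives $D\beta=w$ on $K_0$. By (\ref{topology}) the class of $w$ in $H^2(\Gamma,\g)$ is zero. Proposition \ref{vanishing} now gives $w=0$, which contradicts (\ref{limit}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Scale the vectors $p$ so that $K$ is the complement of the images of the horoballs $\{t_p>1\}$. Choose $T_0\in(\frac12,1)$ so that the horoballs $\{t_p\geq T_0\}$ are still disjoint, and take $K_0$ to be the truncation at $T_0$. Suppose that normalised QK metrics $g_i$ on $K$ converge to $g_0$ with $W_i\not\equiv0$, and put $\ep_i=\max_{K_0}|W_i|>0$.

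By (\ref{barriers}), Proposition \ref{maxprinciple} applies to $g_i$ with $F=t_p$ on each collar $\{T_0\leq t_p\leq1\}$. So $W_i/\ep_i$ is bounded on $K$, and subconverges on its interior to a non-zero Weyl field $w$. By Proposition \ref{hartogs} the lift of $w$ extends to $\Hyp$, and the extension is $\Gamma$-invariant by uniqueness. As in the previous proof its class vanishes, which contradicts Proposition \ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
We first recall why the convergence is smooth over $M^\circ$. Complete Riemannian orbifolds with a lower Ricci bound are non-collapsed RCD spaces \cite{GKMS}. Since the limit has dimension $4n$, the volumes of balls converge \cite{DG}. Near a point of $M^\circ$, small balls in $X_i$ therefore have almost Euclidean volume. A singular point has volume density at most $\frac12$, so by the Bishop--Gromov inequality there are none in this region. Anderson's theorem \cite{Anderson90} then bounds the harmonic radius from below, and the Einstein equation bounds all derivatives of the metric. Thus every compact domain $K\subset M^\circ$ admits embeddings into $X_i$ for which the induced metrics converge smoothly to $g_0$.

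Take $K$ connected, containing $K_0$ and the domain of Theorem \ref{local}, and with $\vol(K)>\frac12\vol(M)$. For large $i$ the tensor $W_i$ vanishes on an open subset of $X_i$, hence everywhere by analyticity. Being complete, $X_i$ is then $\Gamma_i\backslash\Hyp$ for a discrete subgroup $\Gamma_i\subset G$.

Since $W_i=0$, Proposition \ref{gauge} gives $\beta_i=0$. So the flat connections $\mathcal A_i$ and $\mathcal A_0$ have conjugate holonomy over $K_0$, and after conjugation $\Gamma\subset\Gamma_i$. For large $i$ the embedded copy of $K$ shows that $\vol(X_i)>\frac12\vol(M)$. Hence $\Gamma_i=\Gamma$.
\end{proof}

\begin{Rem}
Every step of Sections \ref{maxsection} and \ref{linearsection} which gains information from one side of a hypersurface uses a quaternionic line tangent to it. There is no such line when $n=1$, and the method says nothing about self-dual Einstein $4$-manifolds.
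\end{Rem}

\section{Examples}\label{examples}

\subsection{Arithmetic examples}
The matrices in $Sp(n,1)$ with entries in the Hurwitz integers form a non-uniform lattice. It contains reflections in quaternionic hyperplanes, so the quotient has cusps as well as singular strata of codimension $4$ which run into them. Theorem \ref{isolated} shows that this orbifold is a limit neither of compact QK orbifolds nor of complete QK manifolds.

A suitable subgroup of finite index gives a manifold $M$ whose cusps have the form (\ref{fowdar}) with $Y$ a flat torus. Cut these off at any embedded cross-sections and attach any pieces whatsoever. By Theorem \ref{core} and analyticity, a QK metric on the resulting connected space which is close enough to $g_0$ on the core is locally symmetric, whether or not it is complete.

\subsection{Infinite volume}
LeBrun \cite{LeBrun} constructed complete non-symmetric QK metrics on $\R^{4n}$ as arbitrarily small deformations of $\Hyp$. So Theorem \ref{isolated} fails for the trivial group, and finiteness of the volume cannot be dropped.

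\subsection{Other holonomy groups}
A real hyperbolic manifold of finite volume with toral cusps is a pointed limit of closed Einstein manifolds, namely its long Dehn fillings \cite{Anderson06,Bamler}. Similarly, a cusped ball quotient with a smooth toroidal compactification is a pointed limit of K\"ahler--Einstein orbifolds with cone angle $2\pi/k$ along the boundary divisor, cf.\ \cite{BG}. The hyperbolic limits in the first case are locally rigid in dimension at least $4$. Thus Theorem \ref{isolated} is not a formal consequence of the rigidity of the lattice.

\begin{thebibliography}{99}

\bibitem{Alesker} S. Alesker, \emph{Non-commutative linear algebra and plurisubharmonic functions of quaternionic variables}, Bull. Sci. Math. 127 (2003).

\bibitem{Anderson90} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem{Anderson06} M. T. Anderson, \emph{Dehn filling and Einstein metrics in higher dimensions}, J. Differential Geom. 73 (2006).

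\bibitem{AG} A. Andreotti and H. Grauert, \emph{Algebraische K\"orper von automorphen Funktionen}, Nachr. Akad. Wiss. G\"ottingen (1961).

\bibitem{Bamler} R. Bamler, \emph{Construction of Einstein metrics by generalized Dehn filling}, J. Eur. Math. Soc. 14 (2012).

\bibitem{BG} O. Biquard and H. Guenancia, \emph{Degenerating K\"ahler--Einstein cones, locally symmetric cusps, and the Tian--Yau metric}, Invent. Math. 230 (2022).

\bibitem{Cortes} V. Cort\'es, \emph{A note on quaternionic K\"ahler manifolds with ends of finite volume}, arXiv:2205.13806.

\bibitem{CRT} V. Cort\'es, M. R\"oser and D. Thung, \emph{Complete quaternionic K\"ahler manifolds with finite volume ends}, arXiv:2105.00727.

\bibitem{DG} G. De Philippis and N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem{Fowdar} U. Fowdar, \emph{Einstein metrics on bundles over hyperK\"ahler manifolds}, arXiv preprint (2021); Comm. Math. Phys. (2023).

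\bibitem{GKMS} F. Galaz-Garc\'ia, M. Kell, A. Mondino and G. Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. 275 (2018).

\bibitem{GR} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970).

\bibitem{Hattori} K. Hattori, \emph{A rigidity theorem for quaternionic K\"ahler structures}, arXiv:0810.5618.

\bibitem{Horan} R. Horan, \emph{A rigidity theorem for quaternionic-K\"ahler manifolds}, Differential Geom. Appl. 6 (1996).

\bibitem{KS} K. Kr\"oncke and U. Semmelmann, \emph{On stability and scalar curvature rigidity of quaternion-K\"ahler manifolds}, arXiv:2412.13351.

\bibitem{LeBrun} C. LeBrun, \emph{On complete quaternionic-K\"ahler manifolds}, Duke Math. J. 63 (1991).

\bibitem{MS} M. Mamone Capria and S. Salamon, \emph{Yang--Mills fields on quaternionic spaces}, Nonlinearity 1 (1988).

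\bibitem{Pertici} D. Pertici, \emph{Funzioni regolari di pi\`u variabili quaternioniche}, Ann. Mat. Pura Appl. 151 (1988).

\bibitem{Raghunathan} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Salamon} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982).

\bibitem{Swann} A. Swann, \emph{HyperK\"ahler and quaternionic K\"ahler geometry}, Math. Ann. 289 (1991).

\bibitem{Uhlenbeck} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\bibitem{Wang} W. Wang, \emph{The $k$-Cauchy--Fueter complex, Penrose transformation and Hartogs' phenomenon for quaternionic $k$-regular functions}, J. Geom. Phys. 60 (2010).

\bibitem{Weil} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964).

\end{thebibliography}

\end{document}
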